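\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\MA{\operatorname{MA}}
\let\ep=\varepsilon

\title[Residual mass and directional Lelong numbers]{On the residual Monge-Amp\`ere mass and the directional Lelong numbers of plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the residual Monge-Amp\`ere mass of a circular symmetric plurisubharmonic function with an isolated singularity in $\bC^{n+1}$ by $\nu\Lambda\lambda^{n-1}$. Here $\nu$ is the Lelong number, $\Lambda$ is the supremum of the Lelong numbers along complex lines, and $\lambda\geq\Lambda$ is the invariant used by He, Li and Xu. For all values of the three invariants, this bound is optimal in $\bC^2$ and $\bC^3$, and optimal up to a dimensional constant in general. In particular, from dimension three on, the Lelong numbers along lines do not control the mass.
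\end{abstract}

\maketitle

\section{Introduction}

Guedj and Rashkovskii asked whether an isolated plurisubharmonic singularity with zero Lelong number must have zero residual Monge-Amp\`ere mass. Li and Xia \cite{LX} have shown that the answer is negative in general. It is positive under toric symmetry \cite{Ra}, and more generally under circular symmetry \cite{Li}, \cite{HLX}, where it follows from an upper bound for the mass. This paper concerns the optimal form of that bound.

Let $B_1\subset\bC^{n+1}$, $n\geq1$, be the unit ball. Let $\cF(B_1)$ be the family of plurisubharmonic (psh) functions on $B_1$ that are locally bounded off the origin and satisfy $u(e^{i\theta}z)=u(z)$. Write $\nu_u$ for the Lelong number and $\tau_u$ for the residual mass at the origin. For $\zeta\in\bP^n$, let $u_t(\zeta)$ be the value of $u$ at distance $e^t$ from the origin on the line $\ell_\zeta$. This is a convex function of $t$, and we set
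\begin{equation}\label{defs}
\lambda_u:=\lim_{t\to-\infty}\ \sup_{\zeta}\ \partial_t^+u_t(\zeta),\qquad
\Lambda_u:=\sup_{\zeta}\ \lim_{t\to-\infty}\partial_t^+u_t(\zeta).
\end{equation}
The first number is the \emph{maximal directional Lelong number} of \cite{Li}, \cite{HLX}. He, Li and Xu proved $\tau_u\leq 2C_n\nu_u\lambda_u^n$ with a constant $C_n\geq n+1$. Deng, Li, Liu, Wang and Zhou then removed the constant.

\begin{theorem}[\cite{HLX}, \cite{DLLWZ}]\label{old}
Every $u\in\cF(B_1)$ satisfies $\nu_u^{n+1}\leq\tau_u\leq\nu_u\lambda_u^n$.
\end{theorem}

The second number in \eqref{defs} is the supremum of the Lelong numbers of the restrictions $u|_{\ell_\zeta}$. We have $\nu_u\leq\Lambda_u\leq\lambda_u$. The last two agree if $u$ is continuous off the origin, but on $\cF(B_1)$ their ratio is unbounded. It is natural to ask how many factors $\lambda_u$ in Theorem \ref{old} can be replaced by $\Lambda_u$. The answer is exactly one.

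\begin{theorem}[Corollary \ref{cor-main}]\label{A}
Every $u\in\cF(B_1)$ satisfies
\begin{equation}\label{main}
\tau_u\leq\nu_u\,\Lambda_u\,\lambda_u^{n-1}.
\end{equation}
If the restriction of $u$ to one hyperplane through the origin is continuous off the origin, then $\tau_u\leq\nu_u\Lambda_u^n$.
\end{theorem}

For $0<a\leq b\leq c$, let $S_n(a,b,c)$ be the supremum of $\tau_u$ over all $u\in\cF(B_1)$ with $(\nu_u,\Lambda_u,\lambda_u)=(a,b,c)$.

\begin{theorem}[Example \ref{ex1}, Theorem \ref{sharp}]\label{B}
We have $S_1(a,b,c)=ab$ and $S_2(a,b,c)=abc$. For $n\geq3$,
$$ab^n+\frac{abc^{n-1}-ab^n}{(n-1)^2}\leq S_n(a,b,c)\leq abc^{n-1}.$$
\end{theorem}

Thus the inequality $\tau_u\leq\nu_u\Lambda_u^n$ is true in $\bC^2$ and false in every higher dimension. There, a function in $\cF(B_1)$ can have Lelong number one on every line and arbitrarily large mass. We do not determine the exact value of $S_n$ when $n\geq3$ and $b<c$.

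Theorem \ref{A} comes from a finer estimate. For $1\leq k\leq n+1$, put
\begin{equation}\label{sigma}
\sigma_k(u):=\inf_{W\subset V}\max\{\Lambda_{u|V},\lambda_{u|W}\}.
\end{equation}
Here $W\subset V$ run over linear subspaces of dimensions $k-1$ and $k$, and $\lambda_{u|\{0\}}:=0$.

\begin{theorem}[Theorem \ref{product}]\label{C}
Every $u\in\cF(B_1)$ satisfies
$$\tau_u\leq\sigma_1(u)\,\sigma_2(u)\cdots\sigma_{n+1}(u).$$
\end{theorem}

Equality holds for all the functions $\max_j a_j\log|z_j|$ with $a_j>0$. If the maximum in \eqref{sigma} is replaced by the larger number $\lambda_{u|V}$, one gets an analogue of Hickel's inequality for ideals \cite{Hi}. That version also follows by slicing from Theorem 1.3 of \cite{DLLWZ}. The new point is that a uniform bound is needed only on the hyperplane $W$ of $V$.

Both the estimates and the examples rest on one question: must an everywhere finite quasi-psh function on $\bP^n$ have full Monge-Amp\`ere mass? Section \ref{s3} shows that it must if it is bounded on a hyperplane. Sections \ref{s5} and \ref{s6} show that on $\bP^2$ it can otherwise lose almost all its mass. The construction moves logarithmic poles along lines infinitely many times, so that no pole remains in the limit.

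The link between circular singularities and loss of mass on $\bP^n$ appears in \cite{CLi}, \cite{DV} and \cite{Ph}. The device of retaining mass through deeper and deeper truncations is also used in \cite{LX}.

In the last section, we replace the symmetry by a one-sided condition along real rays. It holds, for instance, when the sublevel sets of $u$ are star-shaped.

\section{Plurisubharmonic functions with an isolated singularity}

Put $g:=\log|z|$ and $dd^c:=\frac i\pi\partial\bar\partial$, so that $(dd^cg)^{n+1}=\delta_0$. Write $\MA(u):=(dd^cu)^{n+1}$. Let $\cP$ be the family of all psh functions on $B_1$ that are locally bounded off the origin. Inequalities involving $O(1)$ are meant near the origin.

\subsection{Mixed residual masses}
For $u_0,\dots,u_n\in\cP$, let $[u_0,\dots,u_n]$ be the mass of $dd^cu_0\wedge\dots\wedge dd^cu_n$ at the origin. Exponents inside the bracket denote repeated entries. Put $e_j(u):=[u^j,g^{n+1-j}]$, so that $e_0=1$, $e_1=\nu_u$ and $e_{n+1}=\tau_u$. We use the following facts, see \cite[Chapter III]{Dem}, \cite{BT} and \cite[Theorem 4]{Bl}.

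\begin{enumerate}
\item[(i)] The bracket is symmetric, and it is additive and positively homogeneous in each entry. If $u_j\geq v_j+O(1)$ for all $j$, then $[u_0,\dots,u_n]\leq[v_0,\dots,v_n]$.
\item[(ii)] The mass of $dd^cu_0\wedge\dots\wedge dd^cu_n$ on $B_r$ depends only on the values of the $u_j$ near $\partial B_r$. Moreover, $\MA(\max\{u,v\})=\MA(v)$ on $\{v>u\}$.
\item[(iii)] If $u,v$ are locally bounded and psh, and $w=\max\{u,v\}$, then
$$\MA(w)=dd^cw\wedge\sum_{j=0}^n(dd^cu)^j\wedge(dd^cv)^{n-j}-\sum_{j=1}^n(dd^cu)^j\wedge(dd^cv)^{n+1-j}.$$
\end{enumerate}

The next lemma is a standard slicing result.

\begin{lemma}\label{slice}
Let $u\in\cP$ and $1\leq j\leq k\leq n+1$. Then $e_j(u)\leq e_j(u|_V)$ for every $k$-dimensional subspace $V$, with equality for almost every $V$.
\end{lemma}

\begin{proof}
By induction, it suffices to prove the inequality for $V=\{z_0=0\}$. Put $T=(dd^cu)^j\wedge(dd^cg)^{n-j}$ and $g_m=\max\{\log|z_0|,mg\}\leq g$. By (i), the measure $T\wedge dd^cg_m$ has mass at least $e_j(u)$ at the origin. These measures converge weakly to $T\wedge[V]$ by monotone continuity \cite[III.4]{Dem}, so the limit has the same property.

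Crofton's formula $(dd^cg)^{n+1-k}=\int[V]\,dV$ gives $e_j(u)=\int e_j(u|_V)\,dV$. Hence equality holds almost everywhere.
\end{proof}

\subsection{Directional Lelong numbers}
The number $\lambda_u$ is the \L ojasiewicz exponent of $u$; compare \cite{DLLWZ}.

\begin{lemma}\label{loj}
For $u\in\cF(B_1)$, we have
\begin{equation}\label{eq-loj}
\lambda_u=\inf\{s>0:\ u\geq sg+O(1)\}<\infty.
\end{equation}
If $u$ is continuous off the origin, then $\Lambda_u=\lambda_u$.
\end{lemma}

\begin{proof}
For $t<-1$, put $q_t=(u_{-1}-u_t)/(-1-t)$. This is a bounded function on $\bP^n$, and $\partial_t^+u_t\leq q_t$ by convexity. So $\lambda_u<\infty$. If $u\geq sg+O(1)$, then $\sup q_t\leq s+O(1/|t|)$, and hence $\lambda_u\leq s$. Conversely, if $s>\lambda_u$, then integration in $t$ gives $u\geq sg+O(1)$.

As $t\to-\infty$, $q_t(\zeta)$ decreases to the Lelong number of $u|_{\ell_\zeta}$. If $u$ is continuous and $s>\Lambda_u$, the nested compact sets $\{q_t\geq s\}$ have empty intersection. One of them is then empty, so $\lambda_u\leq s$.
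\end{proof}

\subsection{Potentials on the projective space}
Let $\omega$ be the Fubini-Study form of volume one on $\bP^n$, and put $\omega_\psi=\omega+dd^c\psi$. We identify functions on $\bP^n$ with their pull-backs. Then $\psi\not\equiv-\infty$ is $\omega$-psh exactly when $g+\psi$ is psh on $\bC^{n+1}$. With $\psi_k:=\max\{\psi,-k\}$, the non-pluripolar masses of $\psi$ are the increasing limits
$$m_j(\psi):=\lim_{k\to\infty}\int_{\{\psi>-k\}}\omega_{\psi_k}^j\wedge\omega^{n-j}.$$
One says that $\psi$ has \emph{full mass} if $m_n(\psi)=1$. We need two results of Darvas, Di Nezza and Lu.

\begin{enumerate}
\item[(iv)] We have $1=m_0(\psi)\geq m_1(\psi)\geq\dots\geq m_n(\psi)$, see \cite[Theorem 1.1]{DDL1}.
\item[(v)] If $\psi$ has full mass and $0<\ep<1$, there is an $\omega$-psh function $\chi$ with $\ep\chi\leq\psi$, see \cite[Lemma 4.3]{DDL2}.
\end{enumerate}

Computations like the following one appear in \cite[Section 9]{Ph}.

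\begin{lemma}\label{two}
Let $\psi$ be $\omega$-psh, let $0<a<b$, and put $w=\max\{a(g+\psi),bg\}$. Then
$$\tau_w=a^{n+1}+(b-a)\sum_{j=1}^n\bigl(1-m_j(\psi)\bigr)a^jb^{n-j}.$$
\end{lemma}

\begin{proof}
Since $w=bg$ near infinity, $\MA(w)$ has total mass $b^{n+1}$ on $\bC^{n+1}$. On $G_k=\{g>-ak/(b-a)\}$, the function $w$ does not change when $\psi$ is replaced by $\psi_k$. Apply (iii) there. The last sum in (iii) vanishes, because its terms are pulled back from $\bP^n$. So on $G_k$, $\MA(w)$ is the integral of the Riesz measures of $w|_{\ell_\zeta}$ against the measure $\sum_{j=0}^na^jb^{n-j}\omega_{\psi_k}^j\wedge\omega^{n-j}$.

The Riesz measure of $w|_{\ell_\zeta}$ has mass $b-a$ in $G_k$ if $\psi(\zeta)>-k$, and mass zero there otherwise. Letting $k\to\infty$ gives
$$\tau_w=b^{n+1}-(b-a)\sum_{j=0}^nm_j(\psi)a^jb^{n-j},$$
which is the stated formula.
\end{proof}

\section{A criterion for full mass}\label{s3}

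The proof below uses an energy of lower order, of the kind studied in \cite{CGZ}.

\begin{prop}\label{full}
Let $\psi$ be an $\omega$-psh function on $\bP^n$, $n\geq1$. If $\psi$ is finite at every point and bounded on one hyperplane $H$, then $\psi$ has full mass.
\end{prop}

\begin{proof}
We may assume that $\psi\leq0$, that $H=\{z_0=0\}$, and that $\psi\geq-M$ on $H$. For bounded $\omega$-psh functions $\phi,\phi'$, put
$$S(\phi,\phi')=\sum_{i=0}^{n-1}\omega_\phi^i\wedge\omega_{\phi'}^{n-1-i},\qquad F(\phi)=\int\phi\,S(\phi,0)\wedge\omega.$$
Then $\omega_\phi^n-\omega_{\phi'}^n=dd^c(\phi-\phi')\wedge S(\phi,\phi')$. Integration by parts gives the usual identity
$$F(\phi)-F(\phi')=\int(\phi-\phi')\,S(\phi,\phi')\wedge\omega.$$

\textbf{Step 1.} We show that $F(\psi_k)$ is bounded. The function $l=\log(|z_0|/|z|)\leq0$ satisfies $dd^cl=[H]-\omega$. For smooth $\phi$, it follows that
$$\int l\,(\omega_\phi^n-\omega^n)=\int_H\phi\,S(\phi,0)-F(\phi).$$
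If also $\phi\geq\psi$, we obtain $F(\phi)\geq-nM+\int l\,\omega^n=:-C$. Now let smooth $\omega$-psh functions decrease to $\psi_k$. This gives $-C\leq F(\psi_k)\leq0$ for all $k$.

\textbf{Step 2.} Put $\mu_k=\omega_{\psi_k}^n$, and let $\mu$ be a weak cluster point of these probability measures. Let $h$ be smooth and $\omega$-psh, and let $j\geq k$. Since $\psi_j\leq\psi_k$ and $dd^ch\geq-\omega$,
$$\int h\,(d\mu_j-d\mu_k)=\int(\psi_j-\psi_k)\,dd^ch\wedge S(\psi_j,\psi_k)\leq F(\psi_k)-F(\psi_j)\leq C.$$
Thus $\int h\,d\mu\leq\int h\,d\mu_k+C$. Let $h$ decrease to $\psi_k$, and note that $\mu_k(\{\psi\leq-k\})\geq1-m_n(\psi)$. We find
$$\int\frac{\psi_k}k\,d\mu\leq-\bigl(1-m_n(\psi)\bigr)+\frac Ck.$$
We have $-1\leq\psi_k/k\leq0$, and $\psi_k/k\to0$ at every point because $\psi$ is finite. Dominated convergence gives $m_n(\psi)=1$.
\end{proof}

\section{The upper bounds}

\subsection{An a priori estimate}
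A potential of full mass can be ignored in a lower bound for $u$, in the following sense.

\begin{lemma}\label{key}
Let $u\in\cF(B_1)$ and $s>0$. Suppose $u\geq s(g+\psi)+O(1)$, where $\psi$ has full mass. Then $\tau_u\leq s\,e_n(u)$.
\end{lemma}

\begin{proof}
Fix $L>\max\{s,\lambda_u\}$. For $0<\ep<1$, take $\chi$ as in (v), and put
$$h=\max\{s\ep(g+\chi),\ (L-s+s\ep)g\}.$$
Then $h\in\cP$ and $\nu_h\leq s\ep$. By Lemma \ref{loj},
$$u+O(1)\geq\max\{sg+s\ep\chi,\ Lg\}=s(1-\ep)g+h.$$
Two applications of (i) give
$$\tau_u\leq s(1-\ep)[u^n,g]+[u^n,h]\leq s\,e_n(u)+L^n[g^n,h]\leq s\,e_n(u)+L^ns\ep.$$
Let $\ep\to0$.
\end{proof}

\subsection{The results}

\begin{theorem}\label{product}
For $u\in\cF(B_1)$ and $1\leq k\leq n+1$, we have
$$e_k(u)\leq\sigma_k(u)\,e_{k-1}(u).$$
In particular, $\tau_u\leq\sigma_1(u)\cdots\sigma_{n+1}(u)$.
\end{theorem}

\begin{proof}
Lemma \ref{slice} gives $\sigma_1(u)=\nu_u$, which settles the case $k=1$. Let $k\geq2$ and $s>\sigma_k(u)$. Choose $W\subset V$ as in \eqref{sigma} with $\Lambda_{u|V}<s$ and $\lambda_{u|W}<s$. Define
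$$\psi(\zeta)=\frac1s\inf_{t<-1}\bigl(u_t(\zeta)-st\bigr).$$
Then $u\geq s(g+\psi)$ on $B_{1/e}$. The function $\psi$ is finite at every point of $\bP(V)$, and it is bounded on $\bP(W)$ by Lemma \ref{loj}.

The function $u(e^\xi z)-s\operatorname{Re}\xi$ is psh on the pseudoconvex domain $\{(z,\xi):g(z)+\operatorname{Re}\xi<-1\}$, and it does not depend on $\operatorname{Im}\xi$. Its infimum over $\xi$ is $s(g+\psi)$. By Kiselman's minimum principle \cite{Ki}, $\psi$ is $\omega$-psh. Proposition \ref{full} now shows that $\psi|_{\bP(V)}$ has full mass.

Next we pass from $V$ to a generic subspace. Put $w=\max\{g+\psi,2g\}$. By (iv) and Lemma \ref{two}, $e_k(w|_V)=1$. By Lemma \ref{slice}, almost every $k$-dimensional subspace $V'$ satisfies
$$e_k(w|_{V'})=e_k(w)\leq1,\qquad e_j(u|_{V'})=e_j(u)\quad(j=k-1,k).$$
Fix such a $V'$ with $\psi|_{\bP(V')}\not\equiv-\infty$. Lemma \ref{two} shows that $\psi|_{\bP(V')}$ has full mass. Then Lemma \ref{key}, applied on $V'$, gives $e_k(u)\leq s\,e_{k-1}(u)$. Let $s$ decrease to $\sigma_k(u)$.
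\end{proof}

\begin{cor}\label{cor-main}
For $u\in\cF(B_1)$ and every hyperplane $H$ through the origin,
$$\tau_u\leq\nu_u\,\Lambda_u\,\max\{\Lambda_u,\lambda_{u|H}\}^{n-1}\leq\nu_u\Lambda_u\lambda_u^{n-1}.$$
If $u|_H$ is continuous off the origin, then $\tau_u\leq\nu_u\Lambda_u^n$.
\end{cor}

\begin{proof}
On a line, $\lambda$ is the Lelong number. Hence $\sigma_2(u)\leq\Lambda_u$. Choosing $W\subset H$ in \eqref{sigma} gives $\sigma_k(u)\leq\max\{\Lambda_u,\lambda_{u|H}\}$ for all $k$. Now apply Theorem \ref{product}. In the continuous case, $\lambda_{u|H}=\Lambda_{u|H}\leq\Lambda_u$ by Lemma \ref{loj}.
\end{proof}

\begin{example}\label{ex1}\upshape
Let $n=1$ and $0<a\leq b\leq c$. Put
$$\phi=\sum_{j\geq1}2^{-j}\max\Bigl\{\log\frac{|z_0-z_1/j|}{2|z|},\,-4^j\Bigr\},\qquad u=\max\{a\log|z_0|,\ b(g+\phi),\ cg\}.$$
The function $\phi\leq0$ is $\omega$-psh and finite everywhere, so $\nu_u=a$ and $\Lambda_u=b$. Both $\phi$ and $\log(|z_0|/|z|)$ tend to $-\infty$ along the points $[1:j]$, so $\lambda_u=c$. Since $u\leq\max\{a\log|z_0|,bg\}$, we have $\tau_u\geq ab$. Thus equality holds in \eqref{main}, while Theorem \ref{old} gives only $\tau_u\leq ac$.
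\end{example}

\section{Moving the poles}\label{s5}

In this section we work on $\bP^2$, and moduli of homogeneous polynomials are evaluated on unit vectors. Let $\cH$ be the set of non-positive $\omega$-psh functions, with the $L^1$-distance.

A \emph{weighted set} is a finite set $A\subset\bP^2$ with a weight $\alpha_p\in(0,1]$ at each point. Put $\|A\|:=\sum_p\alpha_p^2$. Let $\cH(A)$ consist of the functions in $\cH$ that are finite and continuous off $A$, and have Lelong number at least $\alpha_p$ at each $p\in A$.

\subsection{One pole}
We replace one pole by many small poles at another place on a line. The function hardly changes away from this line.

\begin{lemma}\label{move}
Let $\phi^1,\phi^2\in\cH(A)$, and let $L$ be a line with $L\cap A=\{p\}$. Let $U$ and $\Omega$ be open sets with $L\subset U$ and $L\cap\Omega\neq\emptyset$, and let $\ep>0$. Then there are a weighted set $A'$ and functions $\hat\phi^1,\hat\phi^2\in\cH(A')$ such that:
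\begin{enumerate}
\item[(1)] $A'$ consists of $A\setminus\{p\}$ and of finitely many points of $\Omega\setminus A$;
\item[(2)] $\|A'\|>\|A\|-\ep$ and $\|\hat\phi^i-\phi^i\|_{L^1}<\ep$;
\item[(3)] $\hat\phi^i\geq\phi^i-\ep$ outside $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $q\in L\cap\Omega$ with $q\neq p$. Choose independent linear forms $x,y,w$ of norm one such that
$$L=\{y=0\},\qquad p=\{x=y=0\},\qquad q=\{y=w=0\}.$$
Put $\alpha=\alpha_p$ and $\rho=\log\max\{|x|,|y|\}\leq0$. By the condition on the Lelong numbers, $\phi^i\leq\alpha\rho+C_0$ for some constant $C_0$.

\textbf{Step 1. The model.} Fix a small $\eta>0$ and an integer $N>1/\eta$. For $0\leq\delta\leq1$, consider the $\omega$-psh function
$$\gamma_\delta=\frac1N\log\max\bigl\{|yx^{N-1}-\delta w^N|,\ |y^N-\delta^{2N}x^N|\bigr\}\leq1.$$
For $\delta>0$, the two polynomials have no common zero with $x=0$. Their common zeros are the $N^2$ distinct points given by
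$$(y/x)^N=\delta^{2N},\qquad (w/x)^N=\delta^{-1}y/x.$$
These points tend to $q$ as $\delta\to0$, and $\gamma_\delta$ has Lelong number at least $1/N$ at each of them. Moreover, $\gamma_\delta$ converges locally uniformly off $L$ to
$$\gamma_0=\tfrac1N\log|y|+\bigl(1-\tfrac1N\bigr)\rho\ \geq\ \tfrac1N\log|y|+\rho.$$

\textbf{Step 2. Gluing.} Choose $0<r\leq\eta$ so that $\{|y|\leq r\}$ lies in $U$ and meets $A$ only at $p$. Put
$$O^i=\phi^i+\eta\log|y|,\qquad I_\delta=\alpha\gamma_\delta-C.$$
Here $C\geq1$ is fixed so that $1-C<O^i$ on the compact set $\{|y|=r\}$. Then $I_\delta<O^i$ on that set for every $\delta$. All these functions are non-positive and $(1+\eta)\omega$-psh. On $\{0<|y|\leq r\}$ we have
$$I_0-O^i\geq(\alpha/N-\eta)\log|y|-C-C_0.$$
Since $\alpha/N<\eta$, there is $r'\in(0,r)$ with $I_0>O^i$ on $\{|y|=r'\}$. Fix $\delta>0$ so small that $I_\delta>O^i$ on this set, and that all poles of $\gamma_\delta$ lie in $(\Omega\setminus A)\cap\{|y|<r'\}$. Define
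$$(1+\eta)\hat\phi^i=\begin{cases}O^i&\text{on }\{|y|\geq r\},\\ \max\{O^i,I_\delta\}&\text{on }\{r'\leq|y|\leq r\},\\ I_\delta&\text{on }\{|y|\leq r'\}.\end{cases}$$
The strict inequalities on the two boundaries show that $\hat\phi^i$ is $\omega$-psh.

\textbf{Step 3. The estimates.} Divide the weights on $A\setminus\{p\}$ by $1+\eta$, and give each pole of $\gamma_\delta$ the weight $\alpha/(N(1+\eta))$. This defines $A'$. We have $\hat\phi^i\in\cH(A')$ and $\|A'\|=\|A\|/(1+\eta)^2$.

Outside $U$, we have $\hat\phi^i\geq\phi^i+\eta\log|y|$, and $\log|y|$ is bounded there. Finally, let $\eta\to0$. Since $r\leq\eta$, the functions $\hat\phi^i$ converge to $\phi^i$ pointwise off $L$. By compactness of $\omega$-psh functions, they converge in $L^1$. So (2) and (3) hold for small $\eta$.
\end{proof}

\subsection{The iteration}
We use an approximation theorem of Demailly \cite[Proposition 9.1]{Dem93}, in the following form.

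\begin{enumerate}
\item[(vi)] Every $\theta\in\cH$ is an $L^1$-limit of functions $\frac1d\log|P|\in\cH$, with $P$ a homogeneous polynomial of degree $d$, whose Lelong numbers converge to those of $\theta$ at every point.
\end{enumerate}

\begin{prop}\label{iter}
For $0<\ep<1$, there are functions $\theta,\phi,\theta_k,\phi_k\in\cH$ and weighted sets $A_k$, $k\geq1$, such that:
\begin{enumerate}
\item[(a)] $\|A_k\|>1-\ep$ and $\phi_k\in\cH(A_k)$;
\item[(b)] $\theta_k=\frac1{d_k}\log|P_k|$ for a homogeneous polynomial $P_k$ of degree $d_k$, and $\theta_k$ has Lelong number at least $\alpha_p$ at each $p\in A_k$;
\item[(c)] $\theta\leq\max\{\theta_k,-k\}+1$ and $\phi\leq\max\{\phi_k,-k\}+1$;
\item[(d)] $\phi$ is finite at every point.
\end{enumerate}
\end{prop}

\begin{proof}
Put
$$U_k=\bigl\{|z_0+k^{-1}z_1+k^{-2}z_2|<k^{-3}\bigr\}.$$
For a fixed unit vector $z$, the modulus in this definition is at least $c_zk^{-2}$ for large $k$, with $c_z>0$. So each point belongs to only finitely many $U_k$.

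Let $\Omega_k$ be the union of all lines contained in $U_k$. This set is open. Through each of its points pass infinitely many lines contained in $U_k$. Since $\Omega_k$ contains a line, it meets every line.

We construct $(A_k,\theta_k,\phi_k)$ by induction, subject to (a), (b) and $A_k\subset\Omega_k$. Start with one point $\{x=y=0\}\in\Omega_1$ of weight one, where $x,y$ are linear forms of norm one. Put $\theta_1=\log|y|$ and $\phi_1=\log\max\{|x|,|y|\}$.

Suppose that stage $k$ is given. The truncations $\max\{\theta_k,-k\}$ and $\max\{\phi_k,-k\}$ are continuous. By Hartogs' lemma, there is $\ep_k>0$ such that the $k$-th inequalities in (c) hold for every pair $(\theta,\phi)\in\cH^2$ within distance $2\ep_k$ of $(\theta_k,\phi_k)$. We also require $\ep_k\leq\ep_{k-1}/2$ if $k\geq2$. Now perform three operations.

First, replace $\theta_k$ by $\max\{\theta_k,\phi_k-T\}$ with $T$ large. This function belongs to $\cH(A_k)$.

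Second, apply Lemma \ref{move} to the current pair at each original point of $A_k$ in turn, with $U=U_k$ and $\Omega=\Omega_{k+1}$. Each time, use a line in $U_k$ that avoids the other points of the current weighted set. We obtain a weighted set $A_{k+1}\subset\Omega_{k+1}$ and functions $\theta',\phi_{k+1}\in\cH(A_{k+1})$.

Third, approximate $\theta'$ by a function $\theta_{k+1}$ as in (vi), and lower the weights slightly so that (b) holds.

The error in each of these finitely many operations can be made arbitrarily small. So we can keep $\|A_{k+1}\|>1-\ep$, keep the new pair within distance $\ep_k$ of the old one, and ensure
\begin{equation}\label{lower}
\phi_{k+1}\geq\phi_k-2^{-k}\quad\text{outside }U_k.
\end{equation}

The pairs converge to some $(\theta,\phi)\in\cH^2$, which lies within distance $2\ep_k$ of the $k$-th pair. This proves (c). Given $\zeta\in\bP^2$, choose $k_0$ with $\zeta\notin U_k$ for all $k\geq k_0$. Since $A_{k_0}\subset U_{k_0}$, the value $\phi_{k_0}(\zeta)$ is finite. The sub-mean value inequality and \eqref{lower} give
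$$\phi(\zeta)\geq\limsup_k\phi_k(\zeta)\geq\phi_{k_0}(\zeta)-1.$$
This proves (d).
\end{proof}

\section{Sharpness}\label{s6}

\subsection{Two lower bounds for the mass}

\begin{lemma}\label{usc}
Let $u,u_k\in\cP$, with $cg\leq u_k\leq0$ and $u_k(0)=-\infty$. Suppose that $u\leq\max\{u_k,-T_k\}+C$ on $B_1$, where $T_k\to\infty$ and $c,C$ are fixed. Then $\tau_u\geq\limsup_k\tau_{u_k}$.
\end{lemma}

\begin{proof}
Fix $r,\beta\in(0,1)$, and choose $M$ with $u>-M$ near $\partial B_r$. Put $v_k=\max\{u_k,-T_k\}$ and $E_k=\{u_k\leq-T_k\}$. For large $k$, the set $E_k$ is relatively compact in $B_r$. By (ii), $\MA(v_k)$ and $\MA(u_k)$ have the same mass on $B_r$ and agree off $E_k$. Hence $\MA(v_k)(E_k)\geq\tau_{u_k}$.

For large $k$, we also have $u\leq C-T_k<\beta v_k-M$ on $E_k$. Near $\partial B_r$, we have $u>\beta v_k-M$. So (ii) gives
$$\beta^{n+1}\tau_{u_k}\leq\MA(\max\{u,\beta v_k-M\})(B_r)=\MA(u)(B_r).$$
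Let $k\to\infty$, then $\beta\to1$ and $r\to0$.
\end{proof}

\begin{lemma}\label{div}
Let $w\in\cP$, and let $h$ be a positive multiple of $\log|P|$ for a non-zero polynomial $P$. Suppose that $h\leq w\leq0$ on $B_1$, and let $0<\beta\leq1$. Then the residual mass of $\max\{\beta h,w\}$ is at least $\beta\tau_w$.
\end{lemma}

\begin{proof}
By (i), we may work with $v=\max\{\beta h-M,w\}$. Take $M>0$ so large that $v=w$ near $\partial B_{1/2}$. Off the origin, we have
$$\MA(v)=dd^cv\wedge(dd^cw)^n.$$
Indeed, this follows from (iii) where $P\neq0$, and $v=w$ near each zero of $P$ other than the origin. By (ii), the two measures have the same mass on $B_{1/2}$, and therefore also at the origin. Since $v\leq\beta w$, we get $\tau_v=[v,w^n]\geq\beta\tau_w$.
\end{proof}

\subsection{The examples}

\begin{theorem}\label{sharp}
Let $n\geq2$, $0<a\leq b\leq c$ and $0<\ep<1$. There is $u\in\cF(B_1)$ with $(\nu_u,\Lambda_u,\lambda_u)=(a,b,c)$ and
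\begin{equation}\label{eq-sharp}
\tau_u\geq ab^n+\kappa\,(abc^{n-1}-ab^n),\qquad\kappa=\frac{1-\ep}{(n-1)^2}.
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1. From $\bP^2$ to $\bP^n$.} Identify $\bC^{n+1}$ with the binary forms of degree $n$, and $\bC^3$ with the binary quadratic forms. Factor a non-zero form $f$ as a product $l_1\cdots l_n$ of linear forms. For $\chi\in\cH$, define $\tilde\chi$ on $\bP^n$ by
$$(g+\tilde\chi)(f)=\frac1{n-1}\sum_{i<j}(g+\chi)(l_il_j)-C_n.$$
Each $l_i$ occurs in $n-1$ terms, so the right side does not depend on the factorization, and it has the correct homogeneity. By compactness, we can choose $C_n$ so that $\tilde0\leq0$. Note that
\begin{equation}\label{tilde}
\tilde\chi(f)=\tilde0(f)+\frac1{n-1}\sum_{i<j}\chi(l_il_j)\leq0.
\end{equation}

Off the discriminant hypersurface, the factors can be chosen locally holomorphic in $f$. So if $\chi$ is continuous, then $g+\tilde\chi$ is continuous off the origin and psh off a hypersurface, and hence psh. By decreasing approximation, $\tilde\chi$ is $\omega$-psh for every $\chi\in\cH$; it is finite almost everywhere by \eqref{tilde}.

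Take the functions of Proposition \ref{iter}, and put
$$u=\max\{a(g+\tilde\theta),\ b(g+\tilde\phi),\ cg\}\in\cF(B_1).$$
Define $u_k$ in the same way from $\theta_k,\phi_k$. For non-positive numbers $t_i$, we have $\sum\max\{t_i,-k\}\leq\max\{\sum t_i,-k\}$. Therefore (c) and \eqref{tilde} give
$$u\leq\max\Bigl\{u_k,-\frac{ak}{n-1}\Bigr\}+\frac{bn}2\quad\text{on }B_1.$$
By Lemma \ref{usc}, it suffices to prove \eqref{eq-sharp} for each $u_k$.

\textbf{Step 2. Loss of mass on $\bP^n$.} Put $\chi_k=\max\{\tilde\theta_k,\tilde\phi_k\}$. For $p\in A_k$, the forms divisible by $p$ make up a linear subspace $Z_p\subset\bP^n$ of codimension two. These subspaces are distinct, and $\chi_k$ is locally bounded off their union.

The multiplication map $\bP^2\times\bP^{n-2}\to\bP^n$ is a local biholomorphism at coprime pairs. So (a), (b) and \eqref{tilde} show that $\chi_k$ has Lelong number at least $\alpha_p/(n-1)$ at a generic point of $Z_p$.

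The closed positive current $\omega_{\chi_k}^2$ is well defined and has mass one. Its Lelong numbers are at least the squares of those of $\chi_k$. By Siu's decomposition, it dominates $(n-1)^{-2}\sum_p\alpha_p^2[Z_p]$; see \cite[III.4, III.7, III.8]{Dem} for these facts. This part has mass greater than $\kappa$ and is carried by $\{\chi_k=-\infty\}$. Together with (iv), this gives
$$m_j(\chi_k)\leq m_2(\chi_k)\leq1-\kappa\qquad(2\leq j\leq n).$$

\textbf{Step 3. The residual mass.} Put $w_k=\max\{b(g+\chi_k),cg\}$. If $b<c$, Lemma \ref{two} gives
$$\tau_{w_k}\geq b^{n+1}+\kappa(c-b)\sum_{j=2}^nb^jc^{n-j}=b^{n+1}+\kappa\,(b^2c^{n-1}-b^{n+1}).$$
If $b=c$, then $w_k=bg$ and the same bound holds.

The product $\prod_{i<j}P_k(l_il_j)$ is symmetric in the $l_i$ and homogeneous of the same degree in each. It is therefore a polynomial in $f$. So $h=b(g+\tilde\theta_k)$ has the form required in Lemma \ref{div}. On $B_1$, we have $h\leq w_k\leq0$ and $u_k=\max\{\frac abh,w_k\}$. Hence $\tau_{u_k}\geq\frac ab\tau_{w_k}$, and \eqref{eq-sharp} follows.

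\textbf{Step 4. The invariants.} By (d), $\tilde\phi$ is finite everywhere. So the Lelong number of $u|_{\ell_\zeta}$ is $a$ if $\tilde\theta(\zeta)>-\infty$, and it is $b$ otherwise. In particular, $\nu_u=a$. Clearly $\lambda_u\leq c$.

The functions $\tilde\theta,\tilde\phi$ do not depend on $(a,b,c)$. Suppose that $\tilde\theta$ were finite everywhere. For the triple $(1,2,2)$, \eqref{eq-sharp} would give $\tau_u\geq2^n$, while \eqref{main} would give $\tau_u\leq2^{n-1}$. So $\tilde\theta$ takes the value $-\infty$, and $\Lambda_u=b$ for every triple.

Suppose that $\max\{\tilde\theta,\tilde\phi\}$ were bounded. For the triple $(1,1,2)$, we would have $u=g+O(1)$ and $\tau_u=1$, contrary to \eqref{eq-sharp}. So this function is unbounded. Then $\inf_{|z|=r}u=c\log r$ for every triple and every $r<1$, and $\lambda_u=c$.
\end{proof}

Theorem \ref{B} now follows from \eqref{main}, Example \ref{ex1} and Theorem \ref{sharp}. The construction also shows that the hypothesis on the hyperplane in Proposition \ref{full} cannot be dropped.

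\begin{cor}
For $0<\ep<1$, there is an everywhere finite $\omega$-psh function $\psi$ on $\bP^2$ with $m_2(\psi)\leq\ep$.
\end{cor}

\begin{proof}
Take $n=2$, $a=b=1$ and $\psi=\max\{\tilde\theta,\tilde\phi\}$ in the proof above. By Lemma \ref{two}, \eqref{main} and \eqref{eq-sharp},
$$1-\ep\leq c\,(1-m_1(\psi))+1-m_2(\psi)\leq1$$
for all $c>1$. Hence $m_1(\psi)=1$ and $m_2(\psi)\leq\ep$.
\end{proof}

\section{Without symmetry}

For a general $u\in\cP$, let $\Lambda_u$ be the supremum of the Lelong numbers of the restrictions $u|_{\ell_\zeta}$. Define $\lambda_u$ by the infimum in \eqref{eq-loj}, and $\sigma_k(u)$ by \eqref{sigma}. Consider the condition
\begin{equation}\label{star}
u(rz)\leq u(z)+C\qquad\text{for }\tfrac12\leq r\leq1\text{ and all small }z.
\end{equation}
It holds if the sublevel sets of $u$ are star-shaped about the origin. It also holds for the uniformly directional Lipschitz functions of \cite{HLX3}, for which $r\partial_ru$ is bounded.

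\begin{theorem}
If $u\in\cP$ satisfies \eqref{star}, then $u=\bar u+O(1)$, where $\bar u\in\cF(B_1)$ is the circular average of $u$. Consequently, the inequalities $\tau_u\leq\sigma_1(u)\cdots\sigma_{n+1}(u)\leq\nu_u\Lambda_u\lambda_u^{n-1}$ hold for $u$.
\end{theorem}

\begin{proof}
Fix a small $R>0$. After subtracting a constant, we have $-M\leq u\leq0$ on $\{R\leq|z|\leq4R\}$. For a unit vector $e$, put $v(\xi)=u(\xi e)$. All bounds below are independent of $e$.

On the disc $D_{3R}$, write $v=h+\int G(\cdot,a)\,d\mu(a)$, where $G\leq0$ is the Green function and $h$ is harmonic with $-M\leq h\leq0$. The potential is at least $-M$ on $\partial D_R$. This bounds $\mu(D_{2R})$. The potential of the rest of $\mu$ is harmonic in $D_{2R}$, so it lies between $-M$ and $0$ on $D_R$. Thus on $D_R$,
$$v(\xi)=\int_{D_{2R}}\log|\xi-a|\,d\mu(a)+O(1),$$
and by averaging,
$$\bar u(\xi e)=\int_{D_{2R}}\log\max\{|\xi|,|a|\}\,d\mu(a)+O(1).$$
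Since $|\xi-a|\leq2\max\{|\xi|,|a|\}$, we get $u\leq\bar u+O(1)$.

For the converse, there is an absolute constant $C'$ with
$$2\int_{1/2}^1\log|r\xi-a|\,dr\geq\log\max\{|\xi|,|a|\}-C'.$$
To see this, use $|r\xi-a|\geq|a|/2$ if $|a|\geq2|\xi|$, and $|r\xi-a|\geq|\xi|\,\bigl|r-|a/\xi|\bigr|$ otherwise. Averaging \eqref{star} over $r$ now gives $u\geq\bar u+O(1)$.

Bounded perturbations change none of the invariants involved. So the estimates for $\bar u$ apply to $u$.
\end{proof}

\end{document}
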